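# Trend to equilibrium for reaction-diffusion systems near complex balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known convergence theorems for general mass action reaction-diffusion systems require complex balance. An arbitrarily small change of the rate constants can destroy this property, and the entropy with it. We show that exponential convergence to a positive equilibrium survives. For every network of order at most two, it holds on a full neighbourhood of any complex balanced rate vector, in every dimension and for arbitrary positive diffusion coefficients. Boundary equilibria are allowed. For mass conserving networks, one neighbourhood serves all initial data in a compatibility class. Renormalised solutions for networks of arbitrary order are also covered, provided that each perturbed linkage class contains a complex of low order.

## 1. Introduction and main results

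Consider $N$ species and finitely many reactions $y_r\to y_r'$ between complexes $y\in\mathbb N_0^N$. The *order* of $y$ is $|y|=\sum_i y_i$. The connected components of the reaction graph are the *linkage classes*, and $\mathcal S=\operatorname{span}\{y_r'-y_r\}$. Given rate constants $k_r>0$ and diffusion coefficients $d_i>0$, the concentrations $\mathbf c=(c_1,\dots,c_N)$ in a bounded $C^2$ domain $\Omega\subset\mathbb R^n$ solve

$$\partial_tc_i-d_i\Delta c_i=R_i(\mathbf c),\quad \nabla c_i\cdot\nu|_{\partial\Omega}=0,\quad \mathbf c(0)=\mathbf c_0\ge0,\qquad \mathbf R(z)=\sum_rk_rz^{y_r}(y_r'-y_r).\tag{1.1}$$

**Definition 1.1.**

- A rate vector $k^*$ is *complex balanced* at $\mathbf c^*\in(0,\infty)^N$ if, at every complex, the fluxes $\kappa_r=k_r^*(\mathbf c^*)^{y_r}$ of the incoming and of the outgoing reactions have equal sums.
- The network is *closed* if some $\mu\in(0,\infty)^N$ is orthogonal to $\mathcal S$.
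- It has *mass control* if some $\mu\in(0,\infty)^N$ satisfies $\mu\cdot y_r'\le\mu\cdot y_r$ whenever $|y_r|\ge2$. Closed networks and networks of order at most two have this property.
- The datum $\mathbf c_0$ is *generating* if every species is obtained from $\{i:c_{i,0}\not\equiv0\}$ by repeatedly adding the products of reactions whose reactants have all been obtained.

Following Fischer [7], we call $\mathbf c\ge0$ a *renormalised solution* if $c_i\in L^\infty_{loc}([0,\infty);L^1)$, $\sqrt{c_i}\in L^2_{loc}([0,\infty);H^1)$, and for every smooth $\xi$ with compactly supported gradient

$$\partial_t\xi(\mathbf c)=\operatorname{div}\sum_id_i\partial_i\xi\,\nabla c_i-\sum_{i,j}d_i\partial_{ij}\xi\,\nabla c_i\cdot\nabla c_j+\nabla\xi\cdot\mathbf R(\mathbf c)\tag{1.2}$$

holds weakly, with no flux through $\partial\Omega$ and initial value $\xi(\mathbf c_0)$.

For $k=k^*$, a Lyapunov functional is given by the entropy

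$$\mathcal E(\mathbf c)=\int_\Omega E(\mathbf c)\,dx,\qquad E(z)=\sum_i\Psi(z_i,c_i^*),\qquad\Psi(a,b)=a\log\frac ab-a+b.$$

Desvillettes, Fellner and Tang [4, Theorem 1.1], building on [10], proved exponential convergence to $\mathbf c^*$ when $k=k^*$ and there are no equilibria on the boundary of the orthant. Fellner and Tang [6] extended this to all renormalised solutions, using [8]. With boundary equilibria, there are results for particular networks [2, 4], a conditional result [6], and a reduction to the ODE for large diffusion [3].

For the ODE, the Global Attractor Conjecture follows from the recent persistence and permanence theorems [12, 13]; see also [1]. Global stability of the ODE under perturbation of $k^*$ was obtained in [15], assuming robust permanence.

In general, complex balance imposes algebraic equations on $k$, and the PDE results above do not apply once these fail. Take for example

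$$A+B\rightleftharpoons2A\rightleftharpoons A+C,\qquad B\rightleftharpoons C,$$

with rate $k$ for $B\to C$ and all other rates equal to $1$. This closed network has boundary equilibria and is complex balanced for $k=1$. For $k\ne1$, no positive $\mathbf c'$ satisfies $\log(z/\mathbf c')\cdot\mathbf R(z)\le0$ for all $z$. Indeed, letting $z_A\to0$ would force $c'_C=kc'_B$, while scaling $z$ to infinity would force $c_A'=c_B'=c_C'$.

Our main result needs neither exact complex balance nor the absence of boundary equilibria.

**Theorem 1.2 (Exponential convergence near complex balance).** *Let $k^*$ be complex balanced at $\mathbf c^*$, let $d_i>0$ and $K\ge1$, and assume one of the following:*

- **(H1)** *the network is arbitrary, and $q=1+2/n$;*
- **(H2)** *the network has mass control, and $q=2$.*

*Then there are $\varepsilon,\lambda>0$ with the following property. Suppose that*

$$|\log(k_r/k_r^*)|\le\varepsilon\ \text{ for all }r,\qquad k_r=k_r^*\ \text{ in every linkage class with no complex of order}\le q.\tag{1.3}$$

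*Then $\mathbf R$ has a positive zero $\mathbf c_\infty\in\mathbf c^*+\mathcal S$. Moreover, let $\mathbf c_0$ be generating, with spatial average in $\mathbf c^*+\mathcal S$, with $\mathcal E(\mathbf c_0)\le K$ and, in case (H2), with $\|\mathbf c_0\|_{L^2}\le K$. Then every renormalised solution of (1.1) satisfies*

$$\sum_i\|c_i(t)-c_{i,\infty}\|_{L^1(\Omega)}\le Ce^{-\lambda t}\qquad\text{for a.e. }t>0,\tag{1.4}$$

*where $C$ may depend on $\mathbf c_0$. If the network is closed, $\varepsilon$ and $\lambda$ do not depend on $K$.*

**Corollary 1.3 (Networks of order two).** *Let $\Omega$ be smooth, and let all complexes have order at most two. Then (1.3) describes a full neighbourhood of $k^*$, and (1.4) applies to the unique global classical solution with bounded data as in Theorem 1.2. If the network is closed, a solution with bounded data and average in $\mathbf c^*+\mathcal S$ converges to $\mathbf c_\infty$ if and only if its data are generating.*

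**Remark 1.4.** Case (H1) with $k=k^*$ contains the convergence statement of [4, Theorem 1.1], because all data in a class without boundary equilibria are generating. Otherwise the class would have a nonempty boundary face invariant under the ODE, and the unique minimiser of $E$ on that face would be a boundary equilibrium.

**Remark 1.5 (What is not proved).** Some smallness is needed in (1.3), since a weakly reversible network may have several positive equilibria in one class [9]. We do not know whether the second condition in (1.3) can be removed. Existence of solutions is known for $k=k^*$ [7] and in the setting of Corollary 1.3 [5]. We do not address existence in the remaining cases.

The proof has two main ingredients.

1. We add to $\mathcal E$ a function of truncated spatial averages that has a small gradient. It compensates the entropy production caused by $k\ne k^*$, including near boundary equilibria. As a result, the Fisher information is integrable in time.
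2. Given this integrability, weighted geometric means of the concentrations form a supersolution of the reaction ODE, up to small errors. Hence no species decays algebraically.

Several ideas are borrowed. The use of a minimum of affine functions whose active slopes approximate $\log z$ comes from [12] and [13, §2], and is related to the toric differential inclusions of [1]. We give a self-contained construction with Farey fractions. The use of $\int\log c_i$ goes back to Nash [11]. That slowly decaying lower bounds suffice for convergence was observed in [4, 6]. The Appendix adapts Fischer's truncation arguments [8] and the duality method [14].

**Outline.** Section 2 develops the corrected entropy method. Section 3 deals with boundary equilibria and completes the proofs. The Appendix contains two technical lemmas.

**Notations.** We normalise $|\Omega|=1$ and write $\bar f=\int_\Omega f$, $|z|=\sum|z_i|$, $\mathbf 1=(1,\dots,1)$ and $d=\min d_i$. The integer $p\ge2$ bounds the orders of all complexes. We fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. Put

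$$F=4\sum_i|\nabla\sqrt{c_i}|^2,\qquad\mathcal F=\int_\Omega F,\qquad\mathcal H=\sum_i\int_\Omega\Psi(c_i,\bar c_i).$$

From $\Psi(a,b)\ge(\sqrt a-\sqrt b)^2$ and the logarithmic Sobolev inequality,

$$\mathcal E=\mathcal H+E(\bar{\mathbf c}),\qquad\sum_i\|\sqrt{c_i}-\sqrt{\bar c_i}\|_{L^2}^2\le\mathcal H\le C\mathcal F.\tag{1.5}$$

Inequalities between times $s<t$ are meant for $s=0$ and a.e. $s>0$, and for a.e. $t$. Unless stated otherwise, $C$ does not depend on $\varepsilon$, on the parameter $\tau$ below, or on the solution.

## 2. A corrected entropy method

### 2.1 Estimates for the ODE system

Write $k_r=e^{\varepsilon_r}k_r^*$, and let $\mathbf R_{\mathcal L}$ be the part of $\mathbf R$ coming from the linkage class $\mathcal L$. Complex balance says that

$$\sum_{r\in\mathcal L}\kappa_r(u_{y_r}-u_{y_r'})=0\qquad\text{for every family }u=(u_y)_{y\in\mathcal L}.\tag{2.1}$$

In particular, every reaction lies on a directed cycle. For $u\ge0$ define the convex, lower semicontinuous, one-homogeneous functions

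$$\Phi_{\mathcal L}(u)=\sum_{r\in\mathcal L}\kappa_re^{\varepsilon_r}u_{y_r}\log\frac{u_{y_r}}{u_{y_r'}},\qquad D_{\mathcal L}(u)=\sum_{r\in\mathcal L}\kappa_r\Psi(u_{y_r},u_{y_r'}).$$

Let $u^{\mathcal L}(z)=((z/\mathbf c^*)^y)_{y\in\mathcal L}$, and set

$$G(z)=\sum_{\mathcal L}\Phi_{\mathcal L}(u^{\mathcal L}(z)),\qquad D(z)=\sum_{\mathcal L}D_{\mathcal L}(u^{\mathcal L}(z)).$$

For $z>0$ we have $\Phi_{\mathcal L}(u^{\mathcal L}(z))=-\nabla E(z)\cdot\mathbf R_{\mathcal L}(z)$. We call $u$ *$\tau$-balanced* if $\min u\ge(1-\tau)\max u$.

**Lemma 2.1.** *Let $\tau$ be small and $\varepsilon\le\tau^3$. Then*

$$\max u\le2\min u+CD_{\mathcal L}(u),\tag{2.2}$$

$$\tfrac12D(z)-C\varepsilon(1+|z|)^q\le G(z)\le2D(z)+C\varepsilon(1+|z|)^q.\tag{2.3}$$

*Moreover, for $u>0$ and $\tilde u\ge0$,*

$$\Phi_{\mathcal L}(\tilde u)+C\tau|\tilde u-u|\ge\begin{cases}\Phi_{\mathcal L}(u)&\text{if $u$ is $\tau$-balanced},\\ C^{-1}\tau^2\max u&\text{otherwise}.\end{cases}\tag{2.4}$$

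*Proof.* Since $\mathcal L$ is connected, $D_{\mathcal L}(u)\ge C^{-1}(\sqrt{\max u}-\sqrt{\min u})^2$. This gives (2.2). By (2.1),

$$\Phi_{\mathcal L}(u)=\sum_r\kappa_re^{\varepsilon_r}\Psi(u_{y_r},u_{y_r'})+\sum_r\kappa_r(e^{\varepsilon_r}-1)(u_{y_r}-u_{y_r'}).$$

Together with (2.2), this yields

$$\tfrac12D_{\mathcal L}-C\varepsilon\min u\le\Phi_{\mathcal L}\le2D_{\mathcal L}+C\varepsilon\min u.$$

In a perturbed class, $\min u^{\mathcal L}(z)\le C(1+|z|)^q$. In the other classes, $\Phi_{\mathcal L}=D_{\mathcal L}$. This proves (2.3).

The gradient of $\Phi_{\mathcal L}$ is zero-homogeneous. By (2.1), it vanishes at constant $u$ when $\varepsilon=0$. It is therefore $O(\tau)$ at a $\tau$-balanced $u$, and convexity gives the first case of (2.4).

For the second case, write $\operatorname{osc}=\max-\min$. For some $C_1>0$,

$$C_1\Phi_{\mathcal L}(\tilde u)\ge\frac{(\operatorname{osc}\tilde u)^2}{\max\tilde u}-C\varepsilon\max\tilde u\ge2\tau\operatorname{osc}\tilde u-(\tau^2+C\varepsilon)\max\tilde u.$$

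The last expression is $C\tau$-Lipschitz in $\tilde u$, and at $\tilde u=u$ it is at least $\frac12\tau^2\max u$. ∎

Write $R_i(z)=P_i(z)-z_iQ_i(z)$, where $P_i(z)=\sum_rk_ry'_{r,i}z^{y_r}$. Both $P_i$ and $Q_i$ are polynomials with nonnegative coefficients. Note that $G(z+\eta\mathbf 1)\to G(z)$ as $\eta\downarrow0$, for every $z\ge0$.

Let $C_L$ denote constants of at most polynomial growth in $L\ge2$. For $|z|\le L$ and $0<\eta\le1/L$,

$$-G(z)-C_L\eta\le\nabla E(z+\eta\mathbf 1)\cdot\mathbf R(z)\le-G(z+\eta\mathbf 1)+C_L\eta|\log\eta|.\tag{2.5}$$

For $z>0$ the lower bound follows from $\log(1+\eta/z_i)R_i(z)\ge-\eta Q_i(z)$, and it extends to $z\ge0$ by the limit just noted. The upper bound follows from $|\mathbf R(z+\eta\mathbf 1)-\mathbf R(z)|\le C_L\eta$.

**Chains and labels.** The following construction is used twice. Fix an integer $A\ge2$ and put $M_j=A^{2^{N-j}}$, so that $M_j=AM_{j+1}\cdots M_N$.

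For rationals $s_1\le\dots\le s_N$, let $m_j$ be the least common denominator of $s_1,\dots,s_j$, with $m_0=1$. The sequence is a *chain* if $m_j\le M_jm_{j-1}$ for all $j$. With $m=m_N$, its *widths* $\omega_j=1/(m_jM_j)$ satisfy

$$\omega_*:=A^{-2^N}\le\omega_j\le\frac1{Am}.\tag{2.6}$$

If $s_{j+1}=s_j$, then $\omega_{j+1}\ge2\omega_j$.

Given $s_1,\dots,s_{j-1}$, the denominator condition on $s_j$ says that $m_{j-1}s_j$ has denominator at most $M_j$. Call such values *admissible*. They include $s_{j-1}$ and all integers.

Consecutive fractions $a/b$ and $a'/b'$ with denominators at most $M$ satisfy $|ab'-a'b|=1$ and $M<b+b'\le2M$. Their mediant lies at distance $1/(b(b+b'))$ from $a/b$. The mediants therefore divide $\mathbb R$ into *cells* $[s_j^-,s_j^+]$, one around each admissible value, with

$$\omega_j/2\le|s_j^\pm-s_j|\le\omega_j.\tag{2.7}$$

A *label* is a chain together with a permutation $\pi$. Its *slope* $\mathbf s\in m^{-1}\mathbb Z^N$ has $\pi(j)$-th component $s_j$.

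**Lemma 2.2 (Corrector).** *For every $\sigma>0$ there are $\varepsilon_0>0$ and a $\sigma$-Lipschitz function $\psi$ on $(0,\infty)^N$ with the following property. Let $\varepsilon\le\varepsilon_0$, and let $\mathbf b(t)>0$ be absolutely continuous. For a.e. $t$ there is $\theta$ with $|\theta|\le\sigma$ such that*

$$\frac d{dt}\psi(\mathbf b)=\theta\cdot\dot{\mathbf b},\qquad(\nabla E(\mathbf b)+\theta)\cdot\mathbf R_{\mathcal L}(\mathbf b)\le0\quad\text{for all }\mathcal L.$$

*Proof.* For large $A$, and $z_i=c_i^*e^{-\alpha_i}$, set

$$\psi(z)=-\min_{\text{labels}}\sum_jc^*_{\pi(j)}\Big[\Psi(e^{-\alpha_{\pi(j)}},e^{-s_j})-e^{-s_j}\omega_j^2\Big].$$

The sum tends to infinity with $|\mathbf s|$, locally uniformly in $z$, so locally only finitely many labels matter. Since $\Psi(e^t,1)\le t^2$ for $|t|\le\frac12$, a bracket is nonpositive when $|\alpha_{\pi(j)}-s_j|\le\omega_j$.

Fix $z$ and a minimising label, and renumber the species so that $\pi=\mathrm{id}$. We show by induction on $j$ that, with $C$ independent of $A$,

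$$T_j:=\sum_{i\ge j}c_i^*\Psi(e^{-\alpha_i},e^{-s_i})\le Ce^{-s_j}(Am)^{-2}.\tag{2.8}$$

Suppose first that $j=1$, or that $\alpha_i\ge s_{j-1}$ for all $i\ge j$. We build a competing label. Keep the first $j-1$ entries, and list the remaining indices by increasing $\alpha_i$. Give each index the admissible value whose cell contains $\alpha_i$, or repeat the previous value if that is larger.

In the latter case the repeated value exceeds $\alpha_i$, and it was first chosen for some $\alpha_{i'}\le\alpha_i$. Since repetition increases the width, every new value is within its width of the corresponding $\alpha_i$. All new brackets are thus nonpositive. Minimality gives $T_j\le\sum_{i\ge j}c_i^*e^{-s_i}\omega_i^2$, and (2.8) follows from (2.6).

Suppose instead that $\alpha_i<s_{j-1}$ for some $i\ge j$. Then

$$c_i^*\Psi(e^{-s_{j-1}},e^{-s_j})\le c_i^*\Psi(e^{-\alpha_i},e^{-s_i})\le T_{j-1}\le Ce^{-s_{j-1}}A^{-2}.$$

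For large $A$ this forces $s_j\le s_{j-1}+1$. Now (2.8) follows from $T_j\le T_{j-1}$.

The first term of $T_j$ gives $|\alpha_j-s_j|\le C/(Am)$. The branch of $\psi$ belonging to this label has gradient $\theta=\alpha-\mathbf s$, and $\nabla E(z)+\theta=-\mathbf s$. Choose $A$ so large that $|\theta|\le\sigma$ and $|\theta\cdot y|\le1/(4m)$ for all complexes. Along an absolutely continuous curve, the derivative of $\psi$ agrees a.e. with that of any minimising branch.

It remains to prove $\mathbf s\cdot\mathbf R_{\mathcal L}(z)\ge0$. Take $\varepsilon_0=\omega_*/4\le1/(4m)$. All the numbers $\mathbf s\cdot y$ lie in $m^{-1}\mathbb Z$. Fix a level $l\in m^{-1}(\mathbb Z+\frac12)$.

A reaction with $\mathbf s\cdot y_r<l<\mathbf s\cdot y_r'$ has flux $\kappa_re^{\varepsilon_r-\alpha\cdot y_r}\ge\kappa_re^{-l}$. A reaction crossing $l$ downwards has flux at most $\kappa_re^{-l}$. By (2.1), the $\kappa_r$ of the two groups have the same sum, so the net upward flux through $l$ is nonnegative. The sum of these net fluxes over all $l$ is $m\,\mathbf s\cdot\mathbf R_{\mathcal L}(z)$. ∎

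### 2.2 Estimates for the PDE system

From now on, $\mathbf c$ is a solution as in Theorem 1.2. The next two lemmas are proved in the Appendix.

**Lemma 2.3.** *The functions $|\mathbf c|^q$, $D(\mathbf c)$ and $G(\mathbf c)$ are integrable on every $\Omega\times(0,T)$. Moreover, $\bar{\mathbf c}(t)\in\mathbf c^*+\mathcal S$ and*

$$\mathcal E(t)+\int_s^t\Big(d\mathcal F+\int_\Omega G(\mathbf c)\Big)\le\mathcal E(s).\tag{2.9}$$

If the network is closed, let $B\ge1$ bound $|z|$ on the nonnegative part of $\mathbf c^*+\mathcal S$. Otherwise let $B\ge1$ bound $|z|$ on $\{E\le K+2\}$. We work on a time interval, starting at $0$, on which $|\bar{\mathbf c}|\le B$. Constants may depend on $B$.

Put $\Omega_+=\{|\mathbf c|>4B\}$ and $\Omega_-=\Omega\setminus\Omega_+$. On $\Omega_+$ we have $|\mathbf c|\le4\sum_i(\sqrt{c_i}-\sqrt{\bar c_i})^2$. Hence (1.5) and Taylor's formula give, for every polynomial $P$,

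$$\int_{\Omega_+}(1+|\mathbf c|)+\int_{\Omega_-}|\mathbf c-\bar{\mathbf c}|^2\le C\mathcal H,\qquad\Big|\int_{\Omega_-}P(\mathbf c)-P(\bar{\mathbf c})\Big|\le C_P\mathcal H.\tag{2.10}$$

For the linear Taylor term we used $\int_{\Omega_-}(\mathbf c-\bar{\mathbf c})=-\int_{\Omega_+}(\mathbf c-\bar{\mathbf c})$.

Set $\mathcal D=\mathcal F+\int_{\Omega_+}D(\mathbf c)$. Let $\mathcal N=0$ in case (H1), and $\mathcal N=\|\mathbf c-\bar{\mathbf c}\|_{L^2}^2$ in case (H2).

**Lemma 2.4.** *We have*

$$\int_s^t\Big(\mathcal N+\int_{\Omega_+}|\mathbf c|^q\Big)\le C\mathcal N(s)+C\int_s^t\mathcal D.\tag{2.11}$$

Since $\mathbf R(\mathbf c)$ need not be integrable, we work with truncated averages. Put

$$\mathbf b(t)=\int_\Omega\zeta\Big(\frac{|\mathbf c|}{4B}\Big)\mathbf c\,dx+e^{-t}\mathbf 1,\qquad X=\mathcal F+e^{-t}.$$

By (1.2) and (2.10), $\mathbf b$ is absolutely continuous, bounded and positive, and

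$$|\mathbf b-\bar{\mathbf c}|\le C(\mathcal H+e^{-t}),\qquad|\dot{\mathbf b}-\mathbf R(\mathbf b)|\le CX.\tag{2.12}$$

Jensen's inequality and (2.10) give, with $\tilde u=\int_{\Omega_-}u^{\mathcal L}(\mathbf c)$,

$$\int_{\Omega_-}\Phi_{\mathcal L}(u^{\mathcal L}(\mathbf c))\ge\Phi_{\mathcal L}(\tilde u),\qquad|\tilde u-u^{\mathcal L}(\mathbf b)|\le CX.\tag{2.13}$$

Let $U(t)$ be the sum of $\max u^{\mathcal L}(\mathbf b)$ over the classes for which $u^{\mathcal L}(\mathbf b)$ is not $\tau$-balanced.

**Proposition 2.5 (Entropy estimate without complex balance).** *Let $\tau$ be small, and let $\varepsilon$ be small depending on $\tau$. Then $|\bar{\mathbf c}|\le B$ for a.e. $t>0$, and*

$$\mathcal E(t)+C^{-1}\int_s^t(\mathcal D+\tau^2U)\le\mathcal E(s)+C\tau(1+\mathcal N(s)).\tag{2.14}$$

*Proof.* Apply Lemma 2.2 with $\sigma=\tau^3$. If $u^{\mathcal L}(\mathbf b)$ is $\tau$-balanced, then (2.13), (2.4) and Lemma 2.2 give

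$$\int_{\Omega_-}\Phi_{\mathcal L}\ge-\nabla E(\mathbf b)\cdot\mathbf R_{\mathcal L}(\mathbf b)-C\tau X\ge\theta\cdot\mathbf R_{\mathcal L}(\mathbf b)-C\tau X.$$

For the other classes, use the second case of (2.4) and $|\theta\cdot\mathbf R_{\mathcal L}(\mathbf b)|\le C\tau^3\max u^{\mathcal L}(\mathbf b)$. Summing over classes and using (2.12), we get

$$\int_{\Omega_-}G\ge\frac d{dt}\psi(\mathbf b)+C^{-1}\tau^2U-C\tau X.\tag{2.15}$$

On $\Omega_+$ apply (2.3) and (2.11). The oscillation of $\psi(\mathbf b)$ is at most $C\tau^3$. Absorbing the small multiples of $\int\mathcal D$, we obtain

$$\int_s^t\Big(d\mathcal F+\int_\Omega G\Big)\ge C^{-1}\int_s^t(\mathcal D+\tau^2U)-C\tau(1+\mathcal N(s)).\tag{2.16}$$

With (2.9), this gives (2.14).

For closed networks, $|\bar{\mathbf c}|\le B$ holds by Lemma 2.3. Otherwise, consider the continuous function $Y(t)=\mathcal E(0)-\int_0^t(d\mathcal F+\int_\Omega G)$, which dominates $\mathcal E(t)$. As long as $Y\le K+2$, we have $|\bar{\mathbf c}|\le B$, and (2.16) gives $Y\le K+1$ for small $\tau$. Thus $Y\le K+1$ for all times. ∎

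In particular, with bounds depending on $\mathbf c_0$ and $\tau$,

$$\operatorname*{ess\,sup}_t\mathcal E<\infty,\qquad\int_0^\infty(\mathcal A+\mathcal N+U)\,dt<\infty,\qquad\text{where }\mathcal A=\mathcal D+\int_{\Omega_+}|\mathbf c|^q.\tag{2.17}$$

## 3. Boundary equilibria and convergence

### 3.1 A lower bound for supersolutions of the ODE system

**Lemma 3.1.** *There are $\omega_*,h_0>0$, depending only on the network, with the following property. Let $h\le h_0$, and let $z:[t_0,t_1]\to(0,h^{-\omega_*}]^N$ be absolutely continuous. Suppose that $z_i(t_0)\ge h^{\omega_*}$ for all $i$ and that, componentwise,*

$$\dot z\ge\sum_r\tilde k_r(t)z^{y_r}(y_r'-y_r),\qquad h^{\omega_*}\le\tilde k_r\le h^{-\omega_*}.$$

*Then $z_i\ge h^{1/2}$ on $[t_0,t_1]$.*

*Proof.* Take $A=16p$, and use the finitely many labels with chains in $[0,1]$. Put $s_0=0$ and

$$V(z)=\min_{\text{labels}}\Big(\mathbf s\cdot z+\sum_jh^{s_j^+}\Big).$$

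Let $z_i=h^{\alpha_i}$ with $-\omega_*\le\alpha_i\le1$. We claim that, for small $h$, every minimising label satisfies

$$\max_i|\alpha_i-\mathbf s_i|\le\frac2{Am}.\tag{3.1}$$

By rearrangement and renumbering, we may assume $\pi=\mathrm{id}$ and $z_1\ge\dots\ge z_N$. Then $Z_j=\sum_{i\ge j}z_i$ lies in $[z_j,Nz_j]$.

Compare with the chain $(s_1,\dots,s_{j-1},l,\dots,l)$, where $l\in[s_{j-1},1]$ is admissible at position $j$, with cell $[l^-,l^+]$. By (2.7) and the growth of widths under repetition, the later cells of this chain have right endpoints at least $l^+$. Hence

$$s_jZ_j+h^{s_j^+}\le lZ_j+Nh^{l^+}.$$

If $s_j<1$, let $l$ be the next admissible value. Then $l^+-s_j^+\ge\omega_*$, so $Z_j\ge\frac12h^{s_j^+}$, and therefore $\alpha_j\le s_j^++\omega_*$. If $s_j=1$, then $\alpha_j\le s_j$ by assumption.

If $s_j>s_{j-1}$, let $l$ be the preceding admissible value. Then $l^+=s_j^-$ and $s_j-l\ge\omega_*$, so $Z_j\le N\omega_*^{-1}h^{s_j^-}$, and therefore $\alpha_j\ge s_j^--\omega_*$. If $s_j=s_{j-1}$, the lower bound is inherited from $\alpha_j\ge\alpha_{j-1}$, or from $\alpha_j\ge-\omega_*$ when $s_j=0$. In view of (2.6), this proves (3.1).

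Now consider a reaction $y\to y'$ with $\mathbf s\cdot y'<\mathbf s\cdot y$. A directed path from $y'$ back to $y$ contains a reaction $\tilde y\to\tilde y'$ with $\mathbf s\cdot\tilde y\le\mathbf s\cdot y'<\mathbf s\cdot\tilde y'$. By (3.1),

$$\alpha\cdot(y-\tilde y)\ge\frac3{4m}\ge3\omega_*.$$

In the lower bound for $\mathbf s\cdot\dot z$, the first reaction contributes at least $-ph^{-\omega_*}z^y$. The second contributes at least $m^{-1}h^{\omega_*}z^{\tilde y}$. The ratio of their absolute values is at most $p\omega_*^{-1}h^{\omega_*}$. For small $h$ the positive terms therefore dominate, and $V(z(t))$ is nondecreasing as long as all $z_i\ge h$.

At time $t_0$, (3.1) forces every minimising slope to be zero. The zero label defines a constant function, so $V$ starts at its largest possible value, and the zero label remains minimising. Then (3.1) gives $\alpha_i\le2/A<\frac12$, so the level $h$ is never reached. ∎

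### 3.2 A lower bound for the PDE system

**Proposition 3.2 (No algebraic extinction).** *Let $\delta\in(0,1)$. For all sufficiently large $T$, depending on $\delta$ and $\mathbf c_0$, we have $\bar c_i(t)\ge T^{-\delta}$ for all $i$ and a.e. $t\in[1,T]$.*

*Proof.* In this proof, constants may depend on the bounds in (2.17). Put

$$\eta=T^{-4},\qquad\ell=\log(1/\eta),\qquad L=\log\ell,$$

and let $T\to\infty$. We write $e(t)$ for any nonnegative function with $\int_0^Te=o(\ell)$. Examples are $C_L\mathcal A$, $\ell L^{-1/4}\mathcal A$, $C_L\eta^{1/2}$ and $C_L1_{[0,1]}$.

**Step 1 (Weighted means).** Define

$$\mathbf v=\mathbf c+\eta\mathbf 1,\qquad\vartheta=\zeta(E(\mathbf v)/L),\qquad\chi=\vartheta^2,\qquad\langle f\rangle=\frac{\int\chi f}{\int\chi}.$$

By (2.17), $\int\chi\to1$ uniformly in time. On the support of $\chi$ we have $|\mathbf v|\le CL$ and $|\log v_i|\le\ell$. Set

$$a_i=\langle v_i\rangle,\qquad g_i=\exp\langle\log v_i\rangle,\qquad I_i=\langle|\nabla\log v_i|^2\rangle.$$

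Then $\eta\le g_i\le a_i\le C$. For smooth $\phi$, equation (1.2) gives

$$\frac d{dt}\int\chi\phi(v_i)=\int\phi\Sigma-\int\phi'\,\nabla v_i\cdot\sum_j(d_i+d_j)\partial_j\chi\nabla c_j-d_i\int\chi\phi''|\nabla v_i|^2+\int\chi\phi'R_i(\mathbf c),$$

where $\Sigma=\sum_j\partial_j\chi R_j-\sum_{j,l}d_j\partial_{jl}\chi\nabla c_j\cdot\nabla c_l$.

The derivatives of $\chi$ are supported in $\Omega_+$. On their support, $\sum_jv_j\log^2(v_j/c_j^*)\le CL\log^2L$. Using also (2.3) and (2.5), we find

$$\int\big(|\Sigma|+|\nabla\vartheta|^2\big)\le CL^{-1/2}\mathcal A,\qquad\sum_j|\partial_j\chi||\nabla c_j|\le C\vartheta\sqrt F.\tag{3.2}$$

Next, by Poincaré's inequality,

$$\langle(\sqrt{v_i}-\sqrt{a_i})^2\rangle\le2\big(\langle v_i\rangle-\langle\sqrt{v_i}\rangle^2\big)\le C\mathcal F.\tag{3.3}$$

Taylor's formula then gives $|\langle P(\mathbf v)\rangle-P(\mathbf a)|\le C_L\mathcal F$ for each fixed polynomial $P$. Jensen's inequality gives $\langle P_i(\mathbf v)/v_i\rangle\ge P_i(\mathbf g)/g_i$. Finally, $R_i(\mathbf c)\ge P_i(\mathbf v)-C_L\eta-v_iQ_i(\mathbf v)$ on the support of $\chi$.

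We now take $\phi(v)=1$, $v$ and $\log v$, and apply Young's inequality to the mixed gradient term. The result is

$$|\dot a_i-R_i(\mathbf a)|\le e,\qquad\frac{\dot g_i}{g_i}\ge\frac d2I_i+\frac{P_i(\mathbf g)}{g_i}-Q_i(\mathbf a)-C_L\langle\eta/v_i\rangle-e.\tag{3.4}$$

We also need a weighted Poincaré inequality. Apply the usual one to $\vartheta(\log v_i-l)$, with the constant $l\in[-\ell,\ell]$ chosen so that this function has mean zero. By (3.2),

$$\sigma_i:=\langle\log^2(v_i/g_i)\rangle^{1/2}\le C\sqrt{I_i}+C\ell L^{-1/4}\sqrt{\mathcal A}.\tag{3.5}$$

**Step 2 (At time $1$, all $g_i\ge\eta^{o(1)}$).** On $[0,1]$, inequality (3.4) implies

$$\frac{\dot g_i}{g_i}\ge\frac d2I_i+\frac{P_i(\mathbf g)}{g_i}-e.\tag{3.6}$$

Suppose that $\beta=|\{c_{i,0}>0\}|$ is positive. By Fatou's lemma, the quantity $\log(g_i/\eta)=\langle\log(1+c_i/\eta)\rangle$ is at least $(\beta-o(1))\ell$ at time $0$. By (3.6), this remains true on $[0,1]$.

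The integrand is at most $(1+o(1))\ell$, and it is at most $\log2$ where $c_i<\eta$. Hence $|\{c_i(t)\ge\eta\}|\ge\beta-o(1)$ for a.e. $t\le1$. This conclusion holds for all small $\eta$, so we may use it with $\eta^\rho$ in place of $\eta$, for any fixed $\rho>0$.

Let $f=(-\rho\ell-\log g_i)_+\le\ell$. Chebyshev's inequality gives $\sigma_i^2\ge\frac\beta2f^2$. By (3.5), for every fixed $M$ we have $Mf\le\frac d2I_i+e$ on $[0,1]$. So (3.6) yields $\dot f\le-Mf+e$, and

$$f(t)\le\ell e^{-Mt}+o(\ell).$$

Since $\rho$ and $M$ are arbitrary, $g_i(1/(N+1))\ge\eta^{o(1)}$.

Inequality (3.6) also gives, for every species,

$$g_j(t)\ge\eta^{o(1)}\Big(g_j(s)+\int_s^tP_j(\mathbf g)\Big),\qquad0\le s\le t\le1.$$

Thus a bound $g_j\ge\eta^{o(1)}$ persists up to time $1$. Within time $1/(N+1)$, such a bound also passes from the reactants of a reaction to its products. Since $\mathbf c_0$ is generating, at most $N$ such steps prove the claim.

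**Step 3 (The gap between the means).** Let $[1,t_1]$ be the maximal subinterval of $[1,T]$ starting at $1$ on which all $g_i\ge\eta^{1/4}$. On this interval, Chebyshev's inequality gives $\langle\eta/v_i\rangle\le\eta^{1/2}+16\sigma_i^2/\ell^2$. By (3.4) and (3.5),

$$\frac{\dot g_i}{g_i}\ge\frac d4I_i+\frac{P_i(\mathbf g)}{g_i}-Q_i(\mathbf a)-e.\tag{3.7}$$

We want to replace $Q_i(\mathbf a)$ by $Q_i(\mathbf g)$. Put

$$\gamma_i=\log\frac{a_i}{g_i},\qquad H(\gamma)=\frac\gamma{2+\gamma},\qquad\Gamma_i=a_iH(\gamma_i),\qquad\Gamma=\sum_i\Gamma_i.$$

For $\gamma\ge0$ we have $1-e^{-\gamma}\le2H$ and $H+H'\le\min\{1,e^\gamma H'\}$. In particular, $|\mathbf a-\mathbf g|\le2\Gamma$. From (3.4) and (3.7),

$$\begin{aligned}\dot\Gamma_i&=(H+H')\dot a_i-a_iH'\frac{\dot g_i}{g_i}\\&\le P_i(\mathbf a)-P_i(\mathbf g)-\frac d4a_iH'I_i+e\le C_2\Gamma-\frac d4a_iH'I_i+e.\end{aligned}\tag{3.8}$$

Here $C_2$ does not depend on $T$, because $\mathbf a$ is bounded.

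We next bound $\Gamma_i$ in terms of $I_i$. Let $f=v_i/a_i$ and $\beta_i=\langle(\sqrt f-1)^2\rangle$. By (3.3), $\beta_i\le C\mathcal F/a_i$. The set $\{f<\frac14\}$ has weighted measure at most $4\beta_i$. Outside this set, $f-1-\log f\le C(\sqrt f-1)^2$. On it, $f-1-\log f\le\gamma_i+\log(g_i/v_i)$. Therefore

$$\gamma_i=\langle f-1-\log f\rangle\le C\beta_i+4\beta_i\gamma_i+2\sqrt{\beta_i}\,\sigma_i.$$

If $\beta_i\le\frac18$, we absorb the middle term. If $\beta_i>\frac18$, then $\Gamma_i\le a_i\le C\mathcal F$. In both cases,

$$\Gamma_i\le C\mathcal F+C\frac{\sqrt{a_i\mathcal F}\,\sigma_i}{2+\gamma_i}.$$

Recall that $H'=2(2+\gamma)^{-2}$. By (3.5) and Young's inequality, $M\Gamma_i\le\frac d4a_iH'I_i+e$ for every fixed $M$. With $M=NC_2+1$, (3.8) gives $\dot\Gamma+\Gamma\le e$. Hence $\int_1^{t_1}\Gamma=o(\ell)$.

**Step 4 (Conclusion).** Since $Q_i(\mathbf a)\le Q_i(\mathbf g)+C\Gamma$, inequality (3.7) becomes

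$$\dot g_i\ge R_i(\mathbf g)-e\,g_i\qquad\text{on }[1,t_1],$$

with the same $e$ for all $i$. Put $\Lambda(t)=\exp\int_1^te$, so that $\Lambda=\eta^{-o(1)}$, and let $z=\Lambda\mathbf g$. Then

$$\dot z\ge\sum_rk_r\Lambda^{1-|y_r|}z^{y_r}(y_r'-y_r).$$

By Step 2, Lemma 3.1 applies with $h=T^{-\delta}=\eta^{\delta/4}$ when $T$ is large. It gives $g_i\ge h^{1/2}/\Lambda\ge h^{3/4}>\eta^{1/4}$. Thus $t_1=T$, and $\bar c_i\ge\frac12g_i-\eta\ge h$. ∎

### 3.3 Proof of Theorem 1.2

**Step 1 (The equilibrium).** Let $(x,x')_*=\sum_ix_ix_i'/c_i^*$, with norm $|\cdot|_*$. For $k=k^*$, identity (2.1) gives

$$(x,\mathbf R'(\mathbf c^*)x)_*=-\tfrac12\sum_r\kappa_r(x,y_r'-y_r)_*^2,$$

which is negative definite on $\mathcal S$. Hence there are a ball $\mathcal B\subset\mathbf c^*+\mathcal S$ about $\mathbf c^*$ and $\lambda_1>0$ such that, for small $\varepsilon$,

$$(z-z',\mathbf R(z)-\mathbf R(z'))_*\le-\lambda_1|z-z'|_*^2\qquad\text{for }z,z'\in\mathcal B.\tag{3.9}$$

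The implicit function theorem provides a positive zero $\mathbf c_\infty\in\mathcal B$ of $\mathbf R$.

**Step 2 (The entropy becomes small).** Apply Proposition 3.2 with $\delta=1/(2p)$. By (2.17), there is a set of times $s\in[T/2,T]$ of positive measure at which $X+\mathcal N+U=O(1/T)$.

At these times $b_i/\bar c_i=1+o(1)$, by (2.12). All components of every $u^{\mathcal L}(\mathbf b)$ are therefore at least $C^{-1}T^{-1/2}$, which exceeds $U$ for large $T$. So every class is $\tau$-balanced, and

$$|(y_r'-y_r)\cdot\log(\bar{\mathbf c}/\mathbf c^*)|\le3\tau\qquad\text{for all }r.$$

Since $\bar{\mathbf c}-\mathbf c^*$ is a bounded vector in $\mathcal S$, convexity gives

$$E(\bar{\mathbf c})\le(\bar{\mathbf c}-\mathbf c^*)\cdot\log(\bar{\mathbf c}/\mathbf c^*)\le C\tau.$$

For $T$ large, depending on $\mathbf c_0$ and $\tau$, we thus have $\mathcal E(s)\le C\tau$, $\mathcal N(s)\le1$ and $e^{-T}\le\tau$. By (2.14), for a.e. $t\ge T$,

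$$\mathcal E(t)\le C\tau,\qquad|\bar{\mathbf c}(t)-\mathbf c^*|+|\mathbf b(t)-\mathbf c^*|\le C\sqrt\tau.$$

**Step 3 (Decay of spatial fluctuations).** For $t\ge T$, all classes are $C\sqrt\tau$-balanced at $\mathbf b$, and $|\nabla E(\mathbf b)|\le C\sqrt\tau$. From (2.13), (2.4) and (2.12),

$$\int_{\Omega_-}G\ge G(\mathbf b)-C\sqrt\tau X\ge-\frac d{dt}E(\mathbf b)-C\sqrt\tau X.$$

We use this in place of (2.15). By (1.5) and (2.12), we also have

$$|\mathcal E-E(\mathbf b)-\mathcal H|\le C\sqrt\tau(\mathcal H+e^{-t}).$$

For small $\tau$, the argument of Proposition 2.5 now gives

$$\mathcal H(t)+\int_s^t(\mathcal D+\mathcal N)\le C\big(\mathcal H(s)+\mathcal N(s)+e^{-s}\big),\qquad T<s<t.\tag{3.10}$$

Put $W(s)=\int_s^\infty(X+\mathcal N)$. Since $\mathcal H\le C\mathcal F$, (3.10) implies $W\le-CW'$. So $W$ decays exponentially, at a rate independent of $\mathbf c_0$. Integrating (3.10) over $s\in(t-1,t)$ gives $\mathcal H(t)\le CW(t-1)$. Hence $\|c_i-\bar c_i\|_{L^1}\le C\sqrt{\mathcal H}$ decays exponentially as well.

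**Step 4 (Convergence of the averages).** Let $\hat{\mathbf b}$ be the orthogonal projection of $\mathbf b$ onto $\mathbf c^*+\mathcal S$. For small $\tau$ and $t\ge T$, it lies in $\mathcal B$. By (2.12),

$$|\hat{\mathbf b}-\bar{\mathbf c}|\le C(\mathcal H+e^{-t}),\qquad\Big|\frac d{dt}\hat{\mathbf b}-\mathbf R(\hat{\mathbf b})\Big|\le CX.$$

Then (3.9) gives

$$\frac d{dt}|\hat{\mathbf b}-\mathbf c_\infty|_*\le-\lambda_1|\hat{\mathbf b}-\mathbf c_\infty|_*+CX.$$

With Step 3, this proves (1.4) for $t\ge T+1$. For earlier times, use $|\bar{\mathbf c}|\le B$.

The parameters were chosen in the order $B$, $\tau$, $\varepsilon$. For closed networks, neither these choices nor $\lambda$ depend on $K$. ∎

*Proof of Corollary 1.3.* The nonlinearities are quasi-positive, grow at most quadratically, and satisfy $\sum_iR_i(z)\le C(1+|z|)$. Under these conditions, [5] gives a unique global classical solution for bounded nonnegative data. Testing with $\log(c_i+\eta)$ shows that $\sqrt{c_i}\in L^2_{loc}([0,\infty);H^1)$. The solution is therefore renormalised, and case (H2) applies.

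If $\mathbf c_0$ is not generating, let $Z$ be the set of species that cannot be obtained. Every reaction producing a species of $Z$ has a reactant in $Z$. On bounded time intervals this gives $\frac d{dt}\sum_{i\in Z}\bar c_i\le C\sum_{i\in Z}\bar c_i$, so these species remain absent. ∎

## 4. Appendix

In case (H2), put $w=\mu\cdot\mathbf c$, $\tilde w=\sum_id_i\mu_ic_i$ and $f=\mu\cdot\mathbf R$. A linkage class that does not conserve $\mu\cdot z$ contains a reaction increasing it. The source of that reaction has order at most one. Thus, by mass control and (2.2),

$$f(z)\le C(1+|z|),\qquad|f(z)|\le C(D(z)+1+|z|).\tag{4.1}$$

We also use the Gagliardo–Nirenberg inequality

$$\|\varphi\|_{L^{2+4/n}}^{2+4/n}\le C\|\varphi\|_{H^1}^2\|\varphi\|_{L^2}^{4/n}.\tag{4.2}$$

*Proof of Lemma 2.3.*

**Integrability.** In case (H1), $\mathbf c\in L^q$ follows from (4.2) with $\varphi=\sqrt{c_i}$.

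In case (H2), use (1.2) with $\xi=\int_0^w\zeta(l/M)\,dl$. The quadratic gradient term is bounded by $CF1_{\{w\ge M\}}$, so it tends to zero in $L^1$ as $M\to\infty$. Testing with $1$ and using the first bound in (4.1) shows that $f(\mathbf c)\in L^1$. We may then pass to the limit and obtain, weakly,

$$\partial_tw=\Delta\tilde w+f(\mathbf c).$$

Let a subscript $\rho$ denote application of the Neumann semigroup $e^{\rho\Delta}$. Testing with Neumann eigenfunctions shows that $\partial_tw_\rho=\Delta\tilde w_\rho+f_\rho$ in $L^2(\Omega)$. Positivity of the semigroup gives $dw_\rho\le\tilde w_\rho\le Cw_\rho$ and $f_\rho\le C(1+w_\rho)$. Testing with $\varphi=(1-\Delta)^{-1}w_\rho\ge0$, we get

$$\frac12\frac d{dt}\int w_\rho\varphi+d\int w_\rho^2\le C\int(1+w_\rho)\varphi.$$

Gronwall's lemma and $\rho\to0$ give $\mathbf c\in L^2(\Omega\times(0,T))$.

**The entropy inequality.** Let $\mathbf v=\mathbf c+\eta\mathbf 1$. Use (1.2) with $\xi=\Theta_M(E(\mathbf v))$, where $\Theta_M(0)=0$ and $\Theta_M'(l)=\zeta(\log l/\log M)$. The derivative $\Theta_M''(l)$ vanishes for $l\le M$, and is $O(1/(l\log l))$ for $l>M$.

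For large $E(\mathbf v)$ we have $\sum_iv_i\log^2(v_i/c_i^*)\le CE(\mathbf v)\log E(\mathbf v)$. The term containing $\Theta_M''$ is therefore bounded by $CF1_{\{E(\mathbf v)\ge M\}}$.

Let first $\eta\to0$ and then $M\to\infty$. Fatou's lemma applies to the reaction term, by (2.5), (2.3) and $|\mathbf c|^q\in L^1$. This proves (2.9) and the integrability of $G(\mathbf c)$ and $D(\mathbf c)$.

**The conservation laws.** For $\mu'\perp\mathcal S$, use (1.2) with $\xi=(\mu'\cdot\mathbf c)\,\zeta(E(\mathbf v)/M)$, where $\eta$ is small depending on $M$. By (2.3) and (2.5), the gradient and reaction terms are bounded by

$$C\big(F+D(\mathbf c)+|\mathbf c|^q\big)1_{\{E(\mathbf v)\ge M\}}.$$

This tends to zero in $L^1$ as $M\to\infty$. Hence $\mu'\cdot\bar{\mathbf c}$ is constant. ∎

*Proof of Lemma 2.4.* In case (H1), apply (4.2) to $\varphi=\sqrt{c_i}-\sqrt{\bar c_i}$. With (1.5) and $|\bar{\mathbf c}|\le B$, this gives $\int_{\Omega_+}|\mathbf c|^q\le C\mathcal F$.

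In case (H2), let

$$\varphi=(-\Delta)^{-1}(w-\bar w)=\int_0^\infty e^{l\Delta}(w-\bar w)\,dl.$$

We split this integral at $l=1$, respectively at a small value of $l$, and use positivity, $L^1$–$L^\infty$ smoothing and the spectral gap. Since $\|w-\bar w\|_{L^1}\le C\sqrt{\mathcal H}$, we obtain for every $\delta>0$

$$\varphi\ge-C,\qquad\|\varphi\|_{L^2}\le\delta\sqrt{\mathcal N}+C_\delta\sqrt{\mathcal H}.\tag{4.3}$$

The same bounds hold for $\varphi_\rho$. The regularised equation gives

$$\frac12\frac d{dt}\|\nabla\varphi_\rho\|_{L^2}^2+\int\tilde w_\rho(w_\rho-\bar w)=\int\big(f(\mathbf c)-f(\bar{\mathbf c})\big)\varphi_{2\rho}.$$

Split the right side over $\Omega_\pm$. By (4.1), (4.3) and (2.10), it is at most

$$C\sqrt{\mathcal N}\,\|\varphi\|_{L^2}+C\int_{\Omega_+}D(\mathbf c)+C\mathcal H\le C\delta\mathcal N+C_\delta\mathcal D.$$

On $\Omega_+$ we have $(\tilde w-\overline{\tilde w})(w-\bar w)\ge C^{-1}|\mathbf c|^2-C|\mathbf c|$. On $\Omega_-$ this product is $O(|\mathbf c-\bar{\mathbf c}|^2)$. Hence, by (2.10),

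$$\int\tilde w(w-\bar w)\ge C^{-1}\Big(\mathcal N+\int_{\Omega_+}|\mathbf c|^2\Big)-C\mathcal H.$$

Integrate in time, let $\rho\to0$, and fix $\delta$ small. Since $\|\nabla\varphi(s)\|_{L^2}^2\le C\mathcal N(s)$, we arrive at (2.11). ∎
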